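\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textsc{Asymptotic Hoeffding Decomposability of Two-Colour Exchangeable Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a non-deterministic infinite exchangeable sequence of zeros and ones, let $\rho_k$ be the largest correlation, over all sample sizes, between a completely degenerate $U$-statistic of order $k$ and a $U$-statistic of lower order. El-Dakkak and Peccati [2006] proved that all the $\rho_k$ vanish only for i.i.d. and P\'{o}lya sequences. We reach the same conclusion from $\liminf\sqrt{k}\,\rho_k<\infty$, and the exponent $1/2$ is optimal. More generally, we determine all sequences with $\liminf\rho_k=0$: the de Finetti measure is a Dirac mass or a Beta law, the latter possibly with added atoms at those endpoints where its density is unbounded. Outside the i.i.d. case, we also show that $\rho_k\to1$ unless the de Finetti measure has an analytic density on $(0,1)$, and we prove a stability estimate of optimal order.

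\textbf{Key words.} Exchangeable Sequences; Hoeffding Decompositions; Orthogonal Polynomials; P\'{o}lya Urns; Stability.

\textbf{AMS classifications:} 60G09; 42C05; 62E10
\end{abstract}

\section{Introduction, notation and statements}

Hoeffding [1948] showed that completely degenerate $U$-statistics of different orders, computed on an i.i.d. sample, are uncorrelated. Exchangeable sequences with this property are called \textsl{Hoeffding decomposable}. They were introduced in Peccati [2004], where P\'{o}lya sequences are shown to be among them. El-Dakkak and Peccati [2006, 2008] proved that with two colours there are no other non-deterministic examples. With three or more colours there are others, as found by El-Dakkak, Peccati and Pr\"{u}nster [2014].

These results concern exact orthogonality at every order. In this paper we show that \textsl{for two colours, approximate orthogonality along an arbitrarily sparse sequence of orders already determines the form of the de Finetti measure}. No regularity of this measure is assumed. The resulting classification contains one new family of sequences, which are asymptotically but not exactly Hoeffding decomposable.

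Almost orthogonal decompositions have been obtained in another setting by Dikstein \textit{et al.} [2018], and Il Idrissi \textit{et al.} [2023] use angles between subspaces to construct decompositions for dependent inputs. In both works an assumption on the law yields a property of the decomposition, whereas here we argue in the opposite direction.

\subsection{Preliminaries}

Let $\X=\{X_n:n\geq1\}$ be an exchangeable sequence with values in $\{0,1\}$, and write $\X_{[n]}=(X_1,\dots,X_n)$. Its \textsl{de Finetti measure} is the probability $\gamma$ on $[0,1]$ for which
\[
\mathbb{P}\big(\X_{[n]}=(x_1,\dots,x_n)\big)=\int\theta^{\Sigma x_i}(1-\theta)^{n-\Sigma x_i}\,\gamma(\dd\theta).
\]
Throughout, $\X$ is \textsl{non-deterministic}, meaning that $\gamma((0,1))>0$.

For $1\leq k\leq n$, the space $SU_k(\X_{[n]})$ consists of the $U$-statistics
\begin{equation}\label{ustat}
\sum_{1\leq j_1<\dots<j_k\leq n}\varphi(X_{j_1},\dots,X_{j_k})
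\end{equation}
with a symmetric kernel $\varphi$, and $SU_0(\X_{[n]})$ consists of the constants. The kernel is \textsl{completely degenerate} if $\E[\varphi(\X_{[k]})\mid\X_{[k-1]}]=0$. By El-Dakkak and Peccati [2006, Lemma 2], the completely degenerate kernels of order $k$ are the multiples of
\[
\varphi_k(x_1,\dots,x_k)=\frac{(-1)^{k-\Sigma x_i}}{\mathbb{P}(\X_{[k]}=(x_1,\dots,x_k))}.
\]

\textbf{Definition A.} For $2\leq k\leq n$, let $F_{k,n}$ be the statistic (\ref{ustat}) with kernel $\varphi_k$. Writing $\pi[\,\cdot\,,SU_{k-1}]$ for the orthogonal projection on $SU_{k-1}(\X_{[n]})$, the \textsl{Hoeffding defect} of order $k$ is
\[
\rho_k=\sup_{n\geq k}\frac{\|\pi[F_{k,n},SU_{k-1}]\|_{L^2}}{\|F_{k,n}\|_{L^2}}\in[0,1].
\]

Since $F_{k,n}$ is centered, the ratio is the maximal correlation of $F_{k,n}$ with a $U$-statistic of lower order. The sequence $\X$ is Hoeffding decomposable exactly when $\rho_k=0$ for all $k\geq2$.

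\bigskip

\textbf{Definition B.} We call $\X$ a \textsl{P\'{o}lya sequence} if $\gamma=\mathrm{Beta}(\alpha,\beta)$, the law with density proportional to $\theta^{\alpha-1}(1-\theta)^{\beta-1}$, for some $\alpha,\beta>0$. We call it an \textsl{inflated P\'{o}lya sequence} if
\begin{equation}\label{inflated}
\gamma=(1-p_0-p_1)\,\mathrm{Beta}(\alpha,\beta)+p_0\delta_0+p_1\delta_1,
\end{equation}
where $p_0,p_1\geq0$ and $0<p_0+p_1<1$. Its \textsl{index} $\lambda>0$ is $\alpha$ if $p_1=0$, is $\beta$ if $p_0=0$, and is $\max(\alpha,\beta)$ otherwise. Thus $\lambda<1$ means that the Beta density is unbounded at each atom.

\bigskip

The result that we strengthen is the following.

\bigskip

\textsc{Theorem 0} (El-Dakkak and Peccati [2006, Th. 1]). \textit{One has $\rho_k=0$ for every $k\geq2$ if, and only if, $\X$ is i.i.d. or P\'{o}lya.}

\bigskip

We shall use only the ``if'' part, which is due to Peccati [2004, Corollary 9].

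\subsection{Main results}

The notation $a_k\asymp b_k$ means that $a_k/b_k$ stays between two positive constants for large $k$.

\begin{theorem}\label{T:main}
For a non-deterministic infinite exchangeable sequence $\X$ with values in $\{0,1\}$, the following conditions are equivalent:
\begin{enumerate}
\item $\liminf_{k\to\infty}\rho_k=0$;
\item $\lim_{k\to\infty}\rho_k=0$;
\item $\X$ is i.i.d., or P\'{o}lya, or inflated P\'{o}lya with index $\lambda<1$.
\end{enumerate}
For an inflated P\'{o}lya sequence with $\lambda<1$, one has $\rho_k\asymp k^{-(1-\lambda)/2}$.
\end{theorem}

For these inflated sequences $\sqrt{k}\,\rho_k\asymp k^{\lambda/2}\to\infty$, and $\lambda$ can be arbitrarily small. This gives at once the following form of Theorem 0.

\begin{corollary}\label{C:main}
The sequence $\X$ is i.i.d. or P\'{o}lya if, and only if,
\[
\liminf_{k\to\infty}\sqrt{k}\,\rho_k<\infty.
\]
The statement is false if $\sqrt{k}$ is replaced by $k^{a}$ with $a<1/2$. When $\gamma$ has no atom at $0$ or $1$, the condition $\liminf\rho_k=0$ is enough.
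\end{corollary}

Theorem \ref{T:main} will be deduced from the next result, which only requires that $\rho_k$ does not tend to its largest possible value. For a positive function $g$ on $(0,1)$ and $0<\delta<1/2$, set
\[
d_\delta(g)=\min_{a_0,a_1,a_2\in\mathbb{R}}\ \sup_{\delta\leq\theta\leq1-\delta}\big|\log g(\theta)-a_0-a_1\log\theta-a_2\log(1-\theta)\big|.
\]

\begin{theorem}\label{T:stab}
Suppose that $\X$ is non-deterministic and not i.i.d., and let $\rho=\liminf\rho_k$.
\begin{enumerate}
\item If $\rho<1$, the restriction of $\gamma$ to $(0,1)$ has a strictly positive density $g$, and $1/g$ extends holomorphically to the disc $|\theta-1/2|<1/2$.
\item There are constants $c_\delta\in(0,1)$ and $C_\delta$, depending only on $\delta$, such that $\rho\leq c_\delta$ implies $d_\delta(g)\leq C_\delta\,\rho$.
\item The linear rate is optimal. If $\gamma$ has density $g(\theta)=1+\epsilon(2\theta-1)$ then, as $\epsilon\downarrow0$, one has $\sup_k\rho_k=O(\epsilon)$ and $d_\delta(g)\asymp\epsilon$.
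\end{enumerate}
\end{theorem}

\textbf{Remark.} The proof of Theorem 0 rests on an exact recursion for the moments of $\gamma$, which is not available under our hypotheses. We use instead the link between degenerate $U$-statistics and orthogonal polynomials, observed for P\'{o}lya sequences in Peccati [2008], together with the classical extremal method of Bernstein and Szeg\H{o} (see Szeg\H{o} [1975, Ch. 12]).

\bigskip

Section \ref{S:lemmas} translates the problem into one about polynomials and computes the defect of inflated P\'{o}lya sequences. Section \ref{S:proofs} proves Theorems \ref{T:main} and \ref{T:stab}. Section \ref{S:remarks} discusses their scope.

\section{Ancillary lemmas\label{S:lemmas}}

The letters $c,C$ denote positive constants that may change from line to line. Unless otherwise stated, they may depend on $\gamma$ and on sets fixed in advance, but not on $k,n,j$. We write $\D$ for the open unit disc, $J(z)=(z+z^{-1})/2$, and $\Pol_k$ for the real polynomials of degree at most $k$. A holomorphic function is called \textsl{real} if it is real on the real axis.

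Let $\mu$ be the image of $\gamma$ under $\theta\mapsto x=2\theta-1$. The variable $Y_n=\frac2n(X_1+\dots+X_n)-1$ converges in law to $\mu$. It takes the value $y_j=y_{n,j}=2j/n-1$ with probability
\[
a_n(j)=\int B_{n,j}\,\dd\mu>0,\qquad B_{n,j}(x)=\binom nj\Big(\frac{1+x}2\Big)^j\Big(\frac{1-x}2\Big)^{n-j}.
\]
We use some standard facts on binomial probabilities. For $|x|\leq1$,
\begin{equation}\label{bin1}
B_{n,j}(x)\leq B_{n,j}(y_j)\,e^{-n(x-y_j)^2/2},\qquad\frac1{n+1}\leq B_{n,j}(y_j)\leq1,
\end{equation}
and $\int_{-1}^1B_{n,j}(x)\,\dd x=2/(n+1)$. If $x$ and $y_j$ stay in a compact subset of $(-1,1)$, then
\begin{equation}\label{bin2}
cn^{-1/2}e^{-Cn(x-y_j)^2}\leq B_{n,j}(x)\leq Cn^{-1/2}e^{-n(x-y_j)^2/2}.
\end{equation}

For $P\in\Pol_n$, define $P^{[n]}\in\Pol_n$ by $P=\sum_jP^{[n]}(y_j)B_{n,j}$. When $P=\theta^l$, one has $P^{[n]}(y_j)=\binom jl/\binom nl$. Hence $P^{[n]}$ has the same degree as $P$, agrees with $P$ at $\pm1$, and converges to $P$ coefficientwise as $n\to\infty$.

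Let $P(x)$ be the mean of a symmetric kernel of order $k$ under Bernoulli($\theta$) sampling. Comparing means shows that the statistic (\ref{ustat}) equals $\binom nkP^{[n]}(Y_n)$. Therefore $SU_k(\X_{[n]})=\{Q(Y_n):Q\in\Pol_k\}$, and $F_{k,n}=\binom nk\Phi_k^{[n]}(Y_n)$, where
\begin{equation}\label{Phi}
\Phi_k(x)=\sum_{j=0}^k(-1)^{k-j}\binom kj\frac{B_{k,j}(x)}{a_k(j)}.
\end{equation}
This polynomial has degree $k$. Put $\langle P,Q\rangle_n=\E[P^{[n]}(Y_n)Q^{[n]}(Y_n)]$. As $P^{[n+1]}(Y_{n+1})$ is an average of copies of $P^{[n]}(Y_n)$, the norm $\|P\|_n$ decreases with $n$. Its limit is the norm $\|P\|_\mu$ of $L^2(\mu)$. In particular,
\begin{equation}\label{limcor}
\Big|\int\Phi_kP\,\dd\mu\Big|\leq\rho_k\|\Phi_k\|_\mu\|P\|_\mu,\qquad P\in\Pol_{k-1}.
\end{equation}

Our main object is the polynomial
\begin{equation}\label{H}
H_k(z)=z^k\Phi_k(J(z))=\sum_{j=0}^k\frac{B_{k,j}(z)^2}{a_k(j)}.
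\end{equation}
The second equality follows from $1\pm J(z)=\pm(1\pm z)^2/(2z)$. The substitution removes the signs in (\ref{Phi}), so that the real values of $H_k$ carry local information on $\mu$.

\begin{lemma}\label{L:chi}
Let $\Lambda(x,u)=1+(x-u)^2/(1-u^2)$. For $x\in(-1,1)$ and every interval $I\subset(-1,1)$,
\[
H_k(x)\geq1\qquad\text{and}\qquad\mu(I)H_k(x)\leq\sup_{u\in I}\Lambda(x,u)^k.
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives the first bound, and also $\mu(I)^2/a_k(j)\leq\int_IB_{k,j}(u)^{-1}\mu(\dd u)$. Multiply the latter by $B_{k,j}(x)^2$, sum over $j$, and use the identity
\begin{equation}\label{tilt}
\frac{B_{k,j}(x)^2}{B_{k,j}(u)}=\Lambda(x,u)^kB_{k,j}(x'),\quad\text{where}\quad\frac{1+x'}{1-x'}=\Big(\frac{1+x}{1-x}\Big)^2\frac{1-u}{1+u}.
\end{equation}
This yields the second bound.
\end{proof}

\begin{lemma}\label{L:fact}
Let $\mathcal{K}$ be a set of orders with $\sup_{k\in\mathcal{K}}\rho_k<1$. For $k\in\mathcal{K}$ one can write
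\[
H_k=\sqrt{k}\,\eta_k\,e^{G_k}\quad\text{on }\D,
\]
where $\eta_k$ and $G_k$ are real holomorphic functions, $\eta_k(0)=1$, and the families $\{\eta_k\}$ and $\{G_k/k\}$ are bounded on compact subsets of $\D$.
\end{lemma}

\begin{proof}
For $n>k$, write $\Phi_k^{[n]}=W+R$, where $R\in\Pol_{k-1}$ and $W$ is orthogonal to $\Pol_{k-1}$ for the law of $Y_n$. The $k$ zeros of the orthogonal polynomial $W$ lie in $[-1,1]$, and by assumption $\E[R(Y_n)^2]\leq C\,\E[W(Y_n)^2]$.

Let $\zeta=J(z)$ with $0<|z|<1$. The polynomial $y\mapsto(R(\zeta)W(y)-W(\zeta)R(y))/(\zeta-y)$ has degree less than $k$, so it is orthogonal to $W$. This means that
\[
R(\zeta)\,\E[(W^2S)(Y_n)]=W(\zeta)\,\E[(WRS)(Y_n)],\qquad S(y)=\frac{1-z^2}{1-2yz+z^2}.
\]
Now $S(\cos\phi)$ is the average of the two numbers $(1+ze^{\pm i\phi})/(1-ze^{\pm i\phi})$. Hence $\re S\geq\frac{1-|z|}{1+|z|}$ and $|S|\leq\frac{1+|z|}{1-|z|}$ on $[-1,1]$. It follows that $|R(\zeta)/W(\zeta)|\leq C(1-|z|)^{-2}$.

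Let $n\to\infty$ along a subsequence on which the zeros of $W$ converge, say to $x_1,\dots,x_k\in[-1,1]$. We obtain
\[
H_k(z)=H_k(0)\,\eta_k(z)\prod_{i=1}^k(1-2x_iz+z^2),\qquad|\eta_k(z)-1|\leq C(1-|z|)^{-2}.
\]
The zeros of the product are on the unit circle, and $1\leq H_k(0)\leq e^{Ck}$ by Lemma \ref{L:chi}. So we may take $G_k=\log(H_k(0)/\sqrt k)+\sum_i\log(1-2x_iz+z^2)$.
\end{proof}

\bigskip

We next recall the polynomials attached to the uniform law. Let $L_m$ be the Legendre polynomials, with $L_m(1)=1$. Let $e_0,\dots,e_n$ be the orthonormal polynomials, with positive leading coefficients, of the counting measure on the grid $\{y_0,\dots,y_n\}$. On this grid,
\begin{equation}\label{rec}
ye_m=s_{m+1}e_{m+1}+s_me_{m-1},\qquad L_m^{[n]}=\sigma_me_m,
\end{equation}
where $s_m=s_{m,n}\geq0$ and $\sigma_m=\sigma_{m,n}>0$ are given by
\begin{equation}\label{consts}
s_m^2=\frac{m^2}{4m^2-1}\cdot\frac{(n+1)^2-m^2}{n^2},\qquad\sigma_m^2=\frac{(n+m+1)!\,(n-m)!}{(2m+1)\,n!^2}.
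\end{equation}
See Koekoek \textit{et al.} [2010, \S9.5] for the recurrence and the norms, and Ciesielski [1987] for the relation with $L_m$. We also have (Szeg\H{o} [1975, \S4.9])
\begin{equation}\label{leg}
z^mL_m(J(z))=\sum_{i=0}^mu_iu_{m-i}z^{2i},\qquad u_i=4^{-i}\binom{2i}i\sim(\pi i)^{-1/2}.
\end{equation}
Write $\Phi_k=\sum_{l=0}^kc_{k,l}L_{k-l}$, so that $c_{k,0}=H_k(0)/u_k$. The definition of $\rho_k$ bounds from below the distance between $F_{k,n}$ and $SU_{k-1}(\X_{[n]})$. Consequently, for $n\geq k$,
\begin{equation}\label{ext}
(1-\rho_k^2)\|\Phi_k\|_n^2\leq c_{k,0}^2\,\sigma_k^2\sum_ja_n(j)Q(y_j)^2\quad\text{for all }Q\in e_k+\Pol_{k-1}.
\end{equation}

We shall apply (\ref{ext}) with $n$ proportional to $k$. For $0<r<1$, put
\begin{equation}\label{param}
b=b(r)=\frac{2r}{1+r^2},\qquad\kappa=\kappa(r)=\frac{1-r^2}{1+r^2},\qquad n=\lceil k/\kappa\rceil,
\end{equation}
and note that $b^2+\kappa^2=1$. The mean over $\phi\in[0,2\pi]$ is denoted by $\M$.

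\begin{lemma}\label{L:cheb}
Let $n$ be as in (\ref{param}). The following hold as $k\to\infty$, with constants uniform for $r$ in a compact subset of $(0,1)$.
\begin{enumerate}
\item[(a)] $\sigma_k^2\asymp r^{-2k}b^{2n}$. Moreover, $\sigma_{k-l}/\sigma_k\leq Ce^{-cl}$ for $0\leq l\leq k$, and $\sigma_{k-l}/\sigma_k\to r^l$ for fixed $l$.
\item[(b)] $2s_m=b+O((|m-k|+1)/k)$ for $k/2\leq m\leq n$.
\item[(c)] If $k^{-1/2}\leq\delta\leq1$, $k-c\delta k\leq m\leq k$ and $|y_j|\geq b+\delta$, then $|e_m(y_j)|\leq e^{-ck\delta^2}$.
\item[(d)] For $\psi$ continuous on $[-1,1]$ and fixed $l,l'$,
\[
\sum_j(\psi\,e_{k-l}\,e_{k-l'})(y_j)\to\M\big[e^{i(l-l')\phi}\psi(b\cos\phi)\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Stirling's formula gives $\sigma_k^2\asymp(1+\kappa)^{n+k}(1-\kappa)^{n-k}=r^{-2k}b^{2n}$. Also
\[
\frac{\sigma_{k-l}^2}{\sigma_k^2}=\frac{2k+1}{2k-2l+1}\prod_{m=k-l+1}^k\frac{n-m+1}{n+m+1}.
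\]
This tends to $r^{2l}$. The first fraction is at most $2l+1$. The factors of the product are less than $1$, and at least half of them have $m\geq k/2$ and are at most $1-c$. This proves (a), while (b) is read off (\ref{consts}).

For (c), choose $c_0\in(0,1/4)$ so small that $m_0=k-\lceil c_0\delta k\rceil$ satisfies $2s_{m_0}\leq b+\delta/2$. Put $M_i=\max_{i\leq l\leq n}|e_l(y_j)|$. The matrix $(e_l(y_j))$ is orthogonal, so $M_i\leq1$. Since $s_1>s_2>\dots>s_{n+1}=0$, the recurrence gives
\[
M_i\leq\frac{2s_{m_0}}{|y_j|}M_{i-1}\leq(1-\delta/2)M_{i-1},\qquad i\geq m_0.
\]
Iterating, we get (c) with $c=c_0/4$.

Finally, (d) follows from (\ref{rec}) and (b) when $\psi$ is a polynomial, and by uniform approximation in general.
\end{proof}

\bigskip

Beta laws will be recognized through a functional equation. For a real holomorphic function $G$, define
\[
D_rG(\phi)=2\re G(re^{i\phi})-G(b(r)\cos\phi),\qquad\dev_r(G)=\M\big|D_rG-\M[D_rG]\big|.
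\]
Let $\mathcal{L}$ be the real span of $1$, $\log(1+z)$ and $\log(1-z)$. Since
\begin{equation}\label{mod}
|1\pm re^{i\phi}|^2=(1+r^2)(1\pm b\cos\phi),
\end{equation}
the function $D_r\ell$ is constant for every $\ell\in\mathcal{L}$. The next lemma is a quantitative converse.

\begin{lemma}\label{L:feq}
Let $0<r_1<r_2<1$, and let $G$ be real holomorphic near $\{|z|\leq b(r_2)\}$. If $\dev_r(G)\leq\Delta$ for all $r\in[r_1,r_2]$, then some $\ell\in\mathcal{L}$ satisfies
\[
\sup_{|z|\leq r_1}|G-\ell|+\int_{-b(r_1)}^{b(r_1)}|G-\ell|\,\dd x\leq C\Delta,
\]
where $C$ depends only on $r_1$ and $r_2$.
\end{lemma}

\begin{proof}
On the upper half of $\D$, take $x=b(r)\cos\phi$ and $\kappa=\kappa(r)$ as coordinates of $z=re^{i\phi}$. They are two Cartesian coordinates of the image of $z$ on the unit sphere under inverse stereographic projection. This map is conformal, so $V=2\re G(z)$ solves the spherical Laplace equation
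\begin{equation}\label{pde}
\partial_x\big((1-x^2)\partial_xV\big)+\partial_\kappa\big((1-\kappa^2)\partial_\kappa V\big)-2x\kappa\,\partial_x\partial_\kappa V=0.
\end{equation}
Write $V=G(x)+\M[D_rG]+\varepsilon(x,\kappa)$. The middle term depends only on $\kappa$, and $\int_{-b}^b|\varepsilon(x,\kappa)|\,\dd x\leq\pi\Delta$ for $r\in[r_1,r_2]$.

Fix $r_1<r'<r''<r_2$ and a smooth function $\psi$ with integral $1$ and compact support in $(\kappa(r_2),\kappa(r''))$. Integrating (\ref{pde}) against $\psi(\kappa)$ gives, on $I=[-b(r''),b(r'')]$,
\[
\big((1-x^2)(G+\varepsilon_0)'+x\varepsilon_1\big)'=\text{const}+\varepsilon_1-\varepsilon_2.
\]
Here $\varepsilon_0,\varepsilon_1,\varepsilon_2$ are the integrals of $\varepsilon(x,\cdot)$ against $\psi$, $(2\kappa\psi)'$ and $((1-\kappa^2)\psi')'$, respectively. Their norms in $L^1(I)$ are at most $C\Delta$. The primitives of the functions $(A+A'x)/(1-x^2)$ belong to $\mathcal{L}$. Two integrations therefore give $\ell\in\mathcal{L}$ with $\int_I|G-\ell|\leq C\Delta$. Subtracting $\ell$ does not change $\dev_r(G)$, so we may assume $\ell=0$.

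By Fubini's theorem,
\[
\int_{b(r')}^{b(r'')}\M|G(b\cos\phi)|\,\dd b=\frac1\pi\int_I|G(x)|\int_{b(r')\vee|x|}^{b(r'')}\frac{\dd b}{\sqrt{b^2-x^2}}\,\dd x\leq C\Delta.
\]
For some $r\in[r',r'']$ we thus have $\M|G(b\cos\phi)|\leq C\Delta$, and hence $\M|\re G(re^{i\phi})-G(0)|\leq C\Delta$. The Schwarz integral formula yields $|G-G(0)|\leq C\Delta$ on $\{|z|\leq r_1\}$. Together with the bound in $L^1(I)$, this gives $|G(0)|\leq C\Delta$.
\end{proof}

\bigskip

The last result of this section measures the effect of atoms at the endpoints.

\begin{proposition}\label{P:atoms}
An inflated P\'{o}lya sequence of index $\lambda$ satisfies $\rho_k\asymp\min\{1,k^{-(1-\lambda)/2}\}$.
\end{proposition}

\begin{proof}
Mark with $\circ$ the objects built from the first summand in (\ref{inflated}). Then
\begin{equation}\label{split}
\langle P,Q\rangle_n=\langle P,Q\rangle_n^\circ+p_0P(-1)Q(-1)+p_1P(1)Q(1).
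\end{equation}
P\'{o}lya sequences are Hoeffding decomposable, so $\Phi_k^\circ$ is orthogonal to $\Pol_{k-1}$ for each $\langle\cdot,\cdot\rangle_n^\circ$, and in $L^2(\mu^\circ)$. It is therefore a multiple of the Jacobi polynomial $P_k^{(\beta-1,\alpha-1)}$. The latter has value $\asymp k^{\beta-1}$ at $1$ and norm $\asymp k^{-1/2}$ (Szeg\H{o} [1975, (4.1.1) and (4.3.3)]). Since $\Phi_k^\circ(1)=1/a_k^\circ(k)\asymp k^\beta$, we get $\|\Phi_k^\circ\|_{\mu^\circ}\asymp\sqrt k$.

The atoms affect only the terms $j=0$ and $j=k$ of (\ref{Phi}). Hence
\[
\Psi_k:=\Phi_k^\circ-\Phi_k=A_k\theta^k+(-1)^kA_k'(1-\theta)^k,\qquad A_k=\frac1{a_k^\circ(k)}-\frac1{a_k^\circ(k)+p_1},
\]
and $A_k'$ is defined in the same way from $a_k^\circ(0)\asymp k^{-\alpha}$ and $p_0$. It follows that $\|\Psi_k\|_n^\circ\leq\|\Psi_k\|_k^\circ\leq Ck^{\lambda/2}$ for $n\geq k$. Note also that $p_0|\Phi_k(-1)|\leq1$ and $p_1|\Phi_k(1)|\leq1$.

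By (\ref{split}), $|\langle\Phi_k,P\rangle_n|\leq Ck^{\lambda/2}\|P\|_n$ for $P\in\Pol_{k-1}$. On the other hand, $\|\Phi_k\|_n\geq\|\Phi_k\|_{\mu^\circ}\geq c\sqrt k-Ck^{\lambda/2}$. This proves the upper bound for $\lambda<1$, and for $\lambda\geq1$ it is trivial.

For the lower bound, assume by symmetry that $p_1>0$ and $\lambda=\beta$, so that $A_k\asymp k^\lambda$. Take $P=k\theta^{k-2}(1-\theta)$, which vanishes at both endpoints. Beta integrals give $\|P\|_\mu\asymp k^{-\lambda/2}$ and
\[
-\int\Phi_kP\,\dd\mu=\int\Psi_kP\,\dd\mu^\circ\asymp1,
\]
the term containing $A_k'$ being exponentially small. Since $\|\Phi_k\|_\mu\leq C(\sqrt k+k^{\lambda/2})$, the lower bound follows from (\ref{limcor}).
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:stab}\label{S:proofs}}

The argument has eight steps. We first show that $\mu$ has full support and that $G_k=o(k)$ (Step 1). We then express the law of $Y_n$ through $G_k$ (Step 2), and deduce that $G_k$ nearly solves the equation of Lemma \ref{L:feq} (Step 3). The error is of smaller order than $G_k$ itself, which forces $G_k$ to be bounded (Step 4). Passing to the limit gives the density (Step 5) and a precise inequality for it (Step 6). Step 7 draws the conclusions, and Step 8 proves optimality.

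In Steps 1--6, $\X$ is not i.i.d. and $\rho=\liminf\rho_k<1$. The order $k$ is large and belongs to an infinite set $\mathcal{K}$ along which $\rho_k\to\rho$. By Lemma \ref{L:fact} and Montel's theorem, we may choose $\mathcal{K}$ so that $\eta_k\to\eta$ and $G_k/k\to G_\infty$ locally uniformly in $\D$. Since $\eta(0)=1$, the zeros of $\eta$ are isolated.

\bigskip

\textbf{Step 1.} We claim that \textit{$\mu$ has support $[-1,1]$, and $G_\infty=0$.}

Let $\Sigma\neq\emptyset$ be the part of the support lying in $(-1,1)$. At real points where $\eta\neq0$ we have $k^{-1}\log H_k\to G_\infty$. By Lemma \ref{L:chi} and continuity,
\[
0\leq G_\infty(x)\leq\log\Lambda(x,u),\qquad x\in(-1,1),\ u\in\Sigma.
\]
In particular $G_\infty=0$ on $\Sigma$, and it suffices to show that $\Sigma=(-1,1)$.

If not, some $u\in\Sigma$ is an endpoint of a gap. By symmetry we may suppose that $\mu((u,u_2))=0$ with $u<u_2<1$. The quantity $k^{-1}\log(B_{k,j}(u)/B_{k,j}(u_2))$ is a fixed affine function of $y_{k,j}$. This function is positive at $u$, hence on some interval $[u,u_1]$ with $u<u_1<u_2$. As $B_{k,j}$ is unimodal with mode $y_{k,j}$, we get $a_k(j)\leq B_{k,j}(u)$ whenever $y_{k,j}\in[u,u_1]$.

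For $x>u$ close to $u$, the point $x'$ of (\ref{tilt}) lies in $(u,u_1)$. The law of large numbers then gives
\[
H_k(x)\geq\Lambda(x,u)^k\sum_{j:\,y_{k,j}\in[u,u_1]}B_{k,j}(x')=(1-o(1))\,\Lambda(x,u)^k.
\]
Thus $G_\infty=\log\Lambda(\cdot,u)$ on an interval, and by analyticity on $(-1,1)$. This function vanishes only at $u$, so $\Sigma=\{u\}$. Since $\X$ is not i.i.d., $\mu$ has an atom at $1$ or $-1$. By (\ref{Phi}) we have $\Phi_k(\pm1)\neq0$, so $\|\Phi_k\|_\mu>0$. But $\Phi_k$ agrees on $\{-1,u,1\}$ with an element of $\Pol_2$, and (\ref{limcor}) gives $\rho_k=1$ for $k\geq3$. This contradiction proves the claim.

Full support implies that
\begin{equation}\label{subexp}
\min_ja_n(j)\geq e^{-o(n)}.
\end{equation}
Indeed, for fixed $\epsilon\in(0,1)$, the interval $(1-\epsilon)y_j+[-\epsilon,\epsilon]$ has $\mu$-measure bounded below, and on it $B_{n,j}\geq(1-\epsilon)^nB_{n,j}(y_j)\geq(1-\epsilon)^n/(n+1)$.

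\bigskip

\textbf{Step 2.} Fix a compact interval $K\subset(-1,1)$, an open set $\Omega\supset K$ of the plane with closure in $\D$, and $A\geq1$. Put
\[
N=N_k=\sup_\Omega|G_k|,\qquad\Delta=\Delta_k=1+N^{3/2}k^{-1/2}.
\]
By Step 1, both are $o(k)$, and $1+N^2/k\leq\Delta$.

We must allow for zeros of $\eta$. Choose $R<1$ such that $\Omega\subset\{|z|<R\}$ and $\eta\neq0$ on $|z|=R$. By Hurwitz's theorem, $\eta_k$ has a fixed number $\nu$ of zeros $\zeta_1,\dots,\zeta_\nu$ in $\{|z|<R\}$, and they converge to those of $\eta$. Set
\[
\chi_k(z)=\prod_{i=1}^\nu(z-\zeta_i),\qquad\omega_k(x)=\prod_{i=1}^\nu\big(|x-\zeta_i|+k^{-1/2}\big).
\]
The polynomial $\chi_k$ is real, and $|\eta_k|\asymp|\chi_k|$ on $\{|z|\leq R\}$ by the maximum principle. We claim that
\begin{equation}\label{local}
a_n(j)=\frac{e^{-G_k(y_j)+O(\Delta)}}{k\,\omega_k(y_j)},\qquad k\leq n\leq Ak,\quad y_j=y_{n,j}\in K.
\end{equation}

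Take a compact interval $K'\subset\Omega$ containing $K$ in its interior, and let $V=G_k+\log\omega_k$. On $K'$, this function is $o(k)$ and has Lipschitz constant at most $C(N+\sqrt k)$. Also $H_k\leq C\sqrt k\,e^V$ there.

Partition $K'$ into intervals $I$ with lengths between $k^{-1/2}$ and $2k^{-1/2}$. Each contains a point $x_I$ at distance at least $ck^{-1/2}$ from all the $\zeta_i$, and at this point $H_k\geq c\sqrt k\,e^V$. Lemma \ref{L:chi} gives $\mu(I)\leq Ck^{-1/2}e^{-V(x_I)}$.

Let $y=y_{n,j}$ be within $k^{-1/2}$ of $K$, and let $d_I$ be its distance from $I$. Then
\[
|V(x_I)-V(y)|\leq C(N+\sqrt k)(d_I+2k^{-1/2})\leq kd_I^2/4+C\Delta,
\]
and (\ref{bin2}) yields
\begin{equation}\label{piece}
\int_IB_{n,j}\,\dd\mu\leq k^{-1}\exp\big(-V(y)+C\Delta-kd_I^2/4\big).
\end{equation}
By (\ref{bin1}), the complement of $K'$ contributes at most $e^{-ck}$ to $a_n(j)$. This is negligible in comparison with $k^{-1}e^{-V(y)}$. Summing (\ref{piece}) over $I$ proves the upper bound in (\ref{local}).

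For the lower bound, let $y=y_{n,j}\in K$. At least $c\sqrt k$ indices $i$ satisfy $|y_{k,i}-y|\leq k^{-1/2}$, and for them $B_{k,i}(y)^2\geq c/k$. By (\ref{H}) and the bound $H_k(y)\leq C\sqrt k\,e^{V(y)}$, one of these indices has $a_k(i)\geq ck^{-1}e^{-V(y)}$. Apply (\ref{piece}) to the pair $(k,i)$. If $C_0$ is large, the intervals with $kd_I^2>C_0\Delta$ and the complement of $K'$ contribute less than half of $a_k(i)$. Since $B_{k,i}\leq Ck^{-1/2}$, it follows that
\[
\mu\big\{u:|u-y|\leq C\sqrt{\Delta/k}\big\}\geq ck^{-1/2}e^{-V(y)}.
\]
On this set $B_{n,j}\geq k^{-1/2}e^{-C\Delta}$, by (\ref{bin2}). This completes the proof of (\ref{local}).

As a consequence, for $x$ in a compact subset of the interior of $K$,
\begin{equation}\label{recip}
\sum_j\frac{B_{n,j}(x)}{a_n(j)}\leq k\,e^{G_k(x)+C\Delta}.
\end{equation}
For the terms with $y_j\in K$, use (\ref{local}), (\ref{bin2}), $\omega_k\leq C$ and $|G_k(y_j)-G_k(x)|\leq k(x-y_j)^2/4+C\Delta$. The other terms add up to at most $e^{-ck}$, by (\ref{bin1}) and (\ref{subexp}).

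\bigskip

\textbf{Step 3.} Let $0<r_1<r_2<1$, and suppose that $[-b(r_2),b(r_2)]$ lies in the interior of $K$. We prove that
\begin{equation}\label{approx}
\dev_r(G_k)\leq C\Delta,\qquad r_1\leq r\leq r_2.
\end{equation}
To do so, we take $n$ as in (\ref{param}) and estimate $\|\Phi_k\|_n$ from both sides.

\textit{Lower bound.} Let $z=re^{i\phi}$ and $x=b\cos\phi$. By (\ref{mod}), $|B_{n,j}(J(z))|=b^{-n}B_{n,j}(x)$. Expanding $\Phi_k$ in the basis $(B_{n,j})$ and applying the Cauchy--Schwarz inequality, we get
\[
|H_k(z)|^2\leq r^{2k}b^{-2n}\Big(\sum_j\frac{B_{n,j}(x)}{a_n(j)}\Big)\sum_jB_{n,j}(x)\,a_n(j)\,\Phi_k^{[n]}(y_j)^2.
\]
Use (\ref{recip}) and Lemma \ref{L:cheb}(a), divide by $ke^{G_k(x)}$, and integrate over $x\in[-b,b]$. The result is
\begin{equation}\label{lower}
\M\big[|\eta_k(re^{i\phi})|^2\,|\sin\phi|\,e^{D_rG_k}\big]\leq e^{C\Delta}\,\frac{\|\Phi_k\|_n^2}{k\sigma_k^2}.
\end{equation}

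\textit{Upper bound.} We construct a polynomial of Bernstein--Szeg\H{o} type to insert in (\ref{ext}). With constants $C_1,C_2\geq1$ to be chosen in this order, put
\[
d=\lceil C_1(N+\log k)\rceil,\qquad\delta=C_2\sqrt{d/k},\qquad b'=b+\delta.
\]
Then $\delta\to0$, $d=o(\delta k)$ and $d\delta=O(\Delta)$.

The function $\xi\mapsto G_k(b'J(\xi))$ is holomorphic and bounded by $N$ on a fixed annulus $R_0^{-1}\leq|\xi|\leq R_0$, with $R_0>1$. Its Laurent coefficients $g_l=g_{-l}$ are real, with $|g_l|\leq NR_0^{-|l|}$, and
\[
g_0=\M[G_k(b\cos\phi)]+O(N\delta).
\]
The function $v(\xi)=\exp(\sum_{l\geq1}g_l\xi^l)=\sum_{l\geq0}v_l\xi^l$ satisfies
\begin{equation}\label{outer}
v_0=1,\qquad|v(e^{i\phi})|^2=e^{G_k(b'\cos\phi)-g_0},
\end{equation}
and $e^{-CN}\leq|v|\leq e^{CN}$ for $|\xi|\leq\sqrt{R_0}$. If $C_1$ is large, Cauchy's estimates give $|\sum_{l<d}v_l\xi^l|\leq2|v(\xi)|$ on the unit circle.

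Let $T_i$ be the Chebyshev polynomials, $T_i(\cos\phi)=\cos i\phi$, and set
\[
q(y)=2\sum_{l<d}v_l\,T_{d-l}(y/b').
\]
This polynomial has degree $d$ and leading coefficient $(2/b')^d$. It satisfies $q^2\leq16e^{G_k-g_0}$ on $[-b',b']$. On $[-1,1]$ it satisfies $|q|\leq e^{Cd}$, with $C$ independent of $C_2$.

Let $m=k-d-\nu$. By (\ref{rec}), the polynomial
\[
Q=\tau\,q\,\chi_k\,e_m,\qquad\tau=(b'/2)^d\prod_{i=m+1}^ks_i^{-1},
\]
belongs to $e_k+\Pol_{k-1}$. Since $2s_i\geq2s_k\geq b-C/k$, we have $\tau\leq Ce^{Cd\delta}\leq e^{C\Delta}$.

Consider the sum $\sum_ja_n(j)(q\chi_ke_m)(y_j)^2$. The terms with $|y_j|\leq b'$ contribute at most $k^{-1}e^{-g_0+C\Delta}$, because of (\ref{local}), $\chi_k^2\leq C\omega_k$ and $\sum_je_m(y_j)^2=1$. By Lemma \ref{L:cheb}(c), the other terms contribute at most $e^{Cd-cC_2^2d}$. For large $C_2$ this is at most $e^{-d}\leq k^{-1}e^{-g_0}$. As $c_{k,0}\asymp ke^{G_k(0)}$, inequality (\ref{ext}) now gives
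\begin{equation}\label{upper}
\frac{\|\Phi_k\|_n^2}{k\sigma_k^2}\leq e^{2G_k(0)-g_0+C\Delta}\leq e^{\M[D_rG_k]+C\Delta}.
\end{equation}

\textit{Comparison.} Put $U=D_rG_k-\M[D_rG_k]$ and $Z=\log(|\eta_k(re^{i\phi})|^2|\sin\phi|)$. By (\ref{lower}) and (\ref{upper}), $\M[e^{U+Z}]\leq e^{C\Delta}$. Jensen's inequality gives
\[
\M[(U+Z)_+]\leq\log\big(1+\M[e^{U+Z}]\big)\leq C\Delta.
\]
Moreover $\M|Z|\leq C$, because $|\eta_k|\leq C$ and $\M[\log|\eta_k(re^{i\phi})|]\geq\log|\eta_k(0)|=0$. Hence $\M|U|=2\M[U_+]\leq C\Delta$, which is (\ref{approx}).

\bigskip

\textbf{Step 4.} We show that \textit{the functions $G_k$ are uniformly bounded on compact subsets of $\D$.}

Fix $r_1\in(0,1)$, let $S=[-b(r_1),b(r_1)]$, and take $R_1\in(b(r_1),1)$. Let $\varpi$ be the harmonic measure of the slit $S$ in the disc $\{|z|<R_1\}$. It is continuous, equals $1$ on $S$ and vanishes on the circle. Take $\Omega=\{\varpi>4/5\}$. Choose a compact interval $K\subset\Omega$ and $r_2>r_1$ such that $[-b(r_2),b(r_2)]$ lies in the interior of $K$. By (\ref{approx}) and Lemma \ref{L:feq}, there are $\ell_k\in\mathcal{L}$ with
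\begin{equation}\label{close}
\sup_{|z|\leq r_1}|G_k-\ell_k|+\int_S|G_k-\ell_k|\,\dd x\leq C\Delta.
\end{equation}

To bound $\ell_k$, fix three disjoint closed intervals of positive length in $(-r_1,r_1)$ on which $\eta\neq0$. On each of them $\omega_k\asymp1$, and by full support the probability that $Y_k$ falls in it is $\asymp1$. By (\ref{local}) with $n=k$, on each interval $\min G_k\leq C\Delta$ and $\max G_k\geq-C\Delta$. So each contains a point where $|G_k|\leq C\Delta$, and hence $|\ell_k|\leq C\Delta$.

A non-zero element of $\mathcal{L}$ has at most two zeros in $(-1,1)$, by Rolle's theorem. By compactness, the determinant of interpolation at our three points is bounded away from zero. The coefficients of $\ell_k$ are therefore $O(\Delta)$, and (\ref{close}) holds with $\ell_k=0$.

The primitive of $G_k$ vanishing at $0$ is thus $O(\Delta)$ on $S$, and it is $O(k)$ on $\{|z|\leq R_1\}$. By the two-constants theorem, that is, the maximum principle for the logarithm of its modulus, it is $O(\Delta^{3/4}k^{1/4})$ on $\{\varpi>3/4\}$. This open set contains $\overline{\Omega}$, so Cauchy's estimate gives
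\[
N\leq C\Delta^{3/4}k^{1/4}\leq Ck^{1/4}+CN\,(N/k)^{1/8}.
\]
Since $N=o(k)$, we conclude that $N=O(k^{1/4})$, whence $\Delta=O(1)$. By (\ref{close}), the $G_k$ are uniformly bounded on $\{|z|\leq r_1\}$, and $r_1$ was arbitrary.

\bigskip

\textbf{Step 5.} We now prove part 1 of Theorem \ref{T:stab}. After a further reduction of $\mathcal{K}$, the functions $H_k/\sqrt k$ converge locally uniformly in $\D$ to a real holomorphic function $h$.

By Step 4, formula (\ref{local}) reads $ka_k(j)\asymp1/\omega_k(y_j)$ on every compact interval. If $\eta$ had a real zero $x_0$, we would have $\omega_k(y)\leq C|y-x_0|+o(1)$, and $\sum_ja_k(j)$ would tend to infinity. Hence $\eta$ has no real zero, and $ka_k(j)\asymp1$ on compact intervals. As $Y_k$ converges in law to $\mu$, the restriction of $\mu$ to $(-1,1)$ has a density $w$, locally bounded above and away from zero.

Let $x$ be a Lebesgue point of $w$, and fix $L>1$. The function $\frac{k+1}2B_{k,j}$ is a probability density. By (\ref{bin1}) and (\ref{bin2}), we get $\frac{k+1}2a_k(j)\to w(x)$ uniformly over $|y_j-x|\leq Lk^{-1/2}$. By the same bounds and (\ref{subexp}), the other indices contribute at most $Ce^{-L^2/2}+o(1)$ to each of $H_k(x)/\sqrt k$ and $\sqrt k\sum_jB_{k,j}(x)^2$. The latter quantity tends to $(\pi(1-x^2))^{-1/2}$, by the local central limit theorem. Letting $k\to\infty$ and then $L\to\infty$ in (\ref{H}), we find
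\[
h(x)=\frac1{2w(x)\sqrt{\pi(1-x^2)}}.
\]
Thus $f(z)=2\sqrt{\pi(1-z^2)}\,h(z)$ is holomorphic in $\D$ and positive on $(-1,1)$, and we may take $w=1/f$. This is part 1, with $g(\theta)=2w(2\theta-1)$.

\bigskip

\textbf{Step 6.} We claim that, for every $r\in(0,1)$,
\begin{equation}\label{szego}
(1-\rho^2)\,\M\big[|f(re^{i\phi})|^2w(b\cos\phi)\big]\leq f(0)^2\exp\M[\log w(b\cos\phi)].
\end{equation}

Write $f=\sum f_lz^l$ and $H_k=\sum h_{k,i}z^i$. We have
\[
\frac{H_k(z)}{\sqrt k}=\sum_{l=0}^k\frac{c_{k,l}}k\,z^l\cdot\sqrt k\,z^{k-l}L_{k-l}(J(z)).
\]
By (\ref{leg}), for fixed $l$ the polynomial $\sqrt k\,z^{k-l}L_{k-l}(J(z))$ converges coefficientwise to $(\pi(1-z^2))^{-1/2}$. Induction on $l$ then shows that $c_{k,l}/k\to f_l/2$.

We also need a bound that is uniform in $l$. For each $R<1$, Cauchy's estimates give $|h_{k,i}|\leq C_R\sqrt k\,R^{-i}$. Moreover $\Phi_k=h_{k,k}+2\sum_{i<k}h_{k,i}T_{k-i}$. The coefficient of $L_m$ in $T_{k-i}$ is $\frac{2m+1}2\int_{-1}^1T_{k-i}L_m\,\dd x$. It vanishes for $m>k-i$, and has modulus at most $\sqrt{2m+1}$ by the Cauchy--Schwarz inequality. Hence $|c_{k,l}|\leq C_R\,kR^{-l}$.

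Take $n$ as in (\ref{param}) and $R$ close to $1$. By Lemma \ref{L:cheb}(a),
\[
\frac{\Phi_k^{[n]}}{c_{k,0}\sigma_k}=\sum_{l=0}^kt_{k,l}\,e_{k-l},\qquad t_{k,l}\to\frac{f_lr^l}{f_0},\qquad|t_{k,l}|\leq Ce^{-cl}.
\]
Since $w$ is continuous, $\frac{n+1}2a_n(j)-w(y_j)\to0$ uniformly on compact subsets of $(-1,1)$. Choose a continuous function $\psi$, compactly supported in $(-1,1)$, with $0\leq\psi\leq w$ and $\psi=w$ near $[-b,b]$. Lemma \ref{L:cheb}(d) gives
\[
\liminf\ \frac{n+1}2\,\frac{\|\Phi_k\|_n^2}{c_{k,0}^2\sigma_k^2}\geq\frac{\M[|f(re^{i\phi})|^2w(b\cos\phi)]}{f(0)^2}.
\]
On the other hand, let $v=\sum v_l\xi^l$ be a fixed real polynomial with $v_0=1$, and let $Q=\sum v_le_{k-l}$. Parts (c) and (d) of Lemma \ref{L:cheb} give
\[
\frac{n+1}2\sum_ja_n(j)Q(y_j)^2\to\M\big[|v(e^{i\phi})|^2w(b\cos\phi)\big].
\]
This limit can be made arbitrarily close to $\exp\M[\log w(b\cos\phi)]$: take for $v$ a Taylor polynomial of the function constructed as in (\ref{outer}), with $-\log w(b\cos\phi)$ in place of $G_k(b'\cos\phi)$. Now (\ref{szego}) follows from (\ref{ext}).

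\bigskip

\textbf{Step 7.} We deduce part 2 of Theorem \ref{T:stab}, and then Theorem \ref{T:main}. Let $U$ be the function $\log(|f(re^{i\phi})|^2w(b\cos\phi))$ minus its mean. By Jensen's formula, (\ref{szego}) can be rewritten as
\begin{equation}\label{jensen}
\M[e^U]\prod_{f(\zeta)=0,\ |\zeta|<r}\frac{r^2}{|\zeta|^2}\leq\frac1{1-\rho^2}.
\end{equation}
Since $\M[e^U]\geq1$, letting $r\to1$ shows that $f$ has no zero with $|\zeta|^2<1-\rho^2$.

Given $\delta\in(0,1/2)$, take $r_1=1-2\delta$, $r_2=1-\delta$ and $c_\delta=\kappa(r_2)/2$. If $\rho\leq c_\delta$, then $b(r_2)^2<1-\rho^2$, so $\log f$ is real holomorphic near $\{|z|\leq b(r_2)\}$. For $r\leq r_2$, inequality (\ref{jensen}) gives
\[
\tfrac12\M[U_+^2]\leq\M[e^U-1-U]\leq\frac{\rho^2}{1-\rho^2}\leq2\rho^2.
\]
Therefore $\dev_r(\log f)=2\M[U_+]\leq4\rho$. Lemma \ref{L:feq} now yields $d_\delta(g)\leq C_\delta\rho$, with a constant that does not depend on $\gamma$. This is part 2.

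Suppose that $\liminf\rho_k=0$ and that $\X$ is not i.i.d. Then $d_\delta(g)=0$. By analyticity, $g$ is a multiple of $\theta^{\alpha-1}(1-\theta)^{\beta-1}$ on $(0,1)$, and integrability forces $\alpha,\beta>0$. So $\X$ is P\'{o}lya or inflated P\'{o}lya, and in the second case $\lambda<1$ by Proposition \ref{P:atoms}. This proves $1\Rightarrow3$ in Theorem \ref{T:main}. The implication $3\Rightarrow2$ and the rate follow from Proposition \ref{P:atoms} and the ``if'' part of Theorem 0. The implication $2\Rightarrow1$ is trivial, so Theorem \ref{T:main} is proved.

\bigskip

\textbf{Step 8.} It remains to prove part 3 of Theorem \ref{T:stab}. The constants in the bound for $\rho_k$ will be absolute. For $w(x)=(1+\epsilon x)/2$,
\begin{equation}\label{linear}
a_n(j)=\frac{1+\epsilon_ny_j}{n+1},\qquad\epsilon_n=\frac{n\epsilon}{n+2}.
\end{equation}
Define an operator $\mathsf{Y}$ on $\Pol_k$ by $(\mathsf{Y}P)^{[k]}(y_{k,j})=y_{k,j}P^{[k]}(y_{k,j})$. When $\epsilon=0$, the polynomial $\Phi_k$ is orthogonal to $\Pol_{k-1}$ and $\Phi_k(1)=k+1$, so $\Phi_k=(k+1)L_k$. For general $\epsilon$, formulas (\ref{Phi}) and (\ref{linear}) therefore give
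\[
(\mathrm{Id}+\epsilon_k\mathsf{Y})\Phi_k=(k+1)L_k.
\]

Fix any $n\geq k$, and equip $\Pol_k$ with the Euclidean norm $|P|_n^2=\sum_jP^{[n]}(y_{n,j})^2$. By (\ref{rec}) and (\ref{consts}), the matrix of $\mathsf{Y}$ in the orthonormal basis $(L_m/\sigma_{m,n})$ is tridiagonal with zero diagonal. Its off-diagonal entries are $s_{m,k}t_m^{\pm1}$, $1\leq m\leq k$, where
\[
t_m^2=\frac{k+m+1}{k-m+1}\cdot\frac{n-m+1}{n+m+1}\geq1,\qquad s_{m,k}t_m\leq\frac m{\sqrt{4m^2-1}}\cdot\frac{k+m+1}k<2.
\]
Hence $\mathsf{Y}$ has norm at most $4$. For $\epsilon\leq1/16$, the Neumann series gives $|\Phi_k/(k+1)-L_k|_n\leq8\epsilon|L_k|_n$.

The polynomial $L_k$ is orthogonal to $\Pol_{k-1}$ for this norm, and $|(n+1)a_n(j)-1|\leq\epsilon$. It follows that $|\langle\Phi_k,P\rangle_n|\leq C\epsilon\|\Phi_k\|_n\|P\|_n$ for all $P\in\Pol_{k-1}$. Thus $\sup_k\rho_k\leq C\epsilon$.

Finally, $\log(1+\epsilon x)=\epsilon x+O(\epsilon^2)$, and the function $x$ does not agree with an element of $\mathcal{L}$ on any interval. Hence $d_\delta(g)\asymp\epsilon$, and Theorem \ref{T:stab} is proved.

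\section{Further remarks\label{S:remarks}}

\textbf{(I)} By Corollary \ref{C:main}, if $\rho_k=0$ for infinitely many $k$, then $\rho_k=0$ for all $k$. Finitely many orders never suffice. Indeed, the condition $\rho_k=0$ involves at most $2k-1$ observations at a time, so it depends only on the first $2k-1$ moments of $\gamma$. The Gaussian quadrature measure of a Beta law with $m\geq2$ nodes therefore has $\rho_k=0$ for $k\leq m$. For the same measure, $\rho_k\to1$ by Theorem \ref{T:stab}.

\bigskip

\textbf{(II)} Peccati [2004] showed that the uniform law on $(0,\varepsilon)$, $\varepsilon<1$, does not direct a Hoeffding decomposable sequence. By Theorem \ref{T:stab}, in this example $\rho_k\to1$: for suitable sample sizes, a degenerate $U$-statistic of high order is almost perfectly correlated with a statistic of lower order. The same holds for some positive polynomial densities, such as the one proportional to $1+100(\theta-1/2)^2$, whose reciprocal has poles in the disc. On the other hand, Theorem \ref{T:main} and part 3 of Theorem \ref{T:stab} show that $\liminf\rho_k$ takes arbitrarily small positive values. So the value $0$ in Theorem \ref{T:main} cannot be replaced by a positive threshold.

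\bigskip

\textbf{(III)} The characterizations by linear prediction (Diaconis and Ylvisaker [1979]) and by urn functions (Hill \textit{et al.} [1987]) lead, like Theorem 0, only to Beta and Dirac laws in the non-deterministic case. Asymptotic decomposability is a strictly weaker property, and Theorem \ref{T:main} describes the difference exactly. We do not obtain an analogue for three or more colours. Lemma \ref{L:fact} relies on the location of the zeros of orthogonal polynomials in one variable, and that extension remains open.

\section*{References}

\begin{description}
\item Barnes, L. P. and Dytso, A. [2025]. Functional uniqueness and stability of Gaussian priors in optimal $L^1$ estimation. arXiv:2511.16864.

\item Ciesielski, Z. [1987]. Explicit formula relating the Jacobi, Hahn and Bernstein polynomials. \textit{SIAM J. Math. Anal.} \textbf{18}, 1573--1575.

\item Diaconis, P. and Ylvisaker, D. [1979]. Conjugate priors for exponential families. \textit{Ann. Statist.} \textbf{7}, 269--281.

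\item Dikstein, Y., Dinur, I., Filmus, Y. and Harsha, P. [2018]. Boolean function analysis on high-dimensional expanders. arXiv:1804.08155.

\item El-Dakkak, O. and Peccati, G. [2006]. Hoeffding decompositions and two-colour urn sequences. arXiv:math/0610590.

\item El-Dakkak, O. and Peccati, G. [2008]. Hoeffding decompositions and urn sequences. \textit{Ann. Probab.} \textbf{36}, 2280--2310.

\item El-Dakkak, O., Peccati, G. and Pr\"{u}nster, I. [2014]. Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples. \textit{J. Multivariate Anal.} \textbf{131}, 51--64.

\item Hill, B. M., Lane, D. and Sudderth, W. [1987]. Exchangeable urn processes. \textit{Ann. Probab.} \textbf{15}, 1586--1592.

\item Hoeffding, W. [1948]. A class of statistics with asymptotically normal distribution. \textit{Ann. Math. Statist.} \textbf{19}, 293--325.

\item Il Idrissi, M., Bousquet, N., Gamboa, F., Iooss, B. and Loubes, J.-M. [2023]. Hoeffding decomposition of black-box models with dependent inputs. arXiv:2310.06567.

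\item Koekoek, R., Lesky, P. A. and Swarttouw, R. F. [2010]. \textit{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}. Springer.

\item Peccati, G. [2004]. Hoeffding-ANOVA decompositions for symmetric statistics of exchangeable observations. \textit{Ann. Probab.} \textbf{32}, 1796--1829.

\item Peccati, G. [2008]. Multiple integral representation for functionals of Dirichlet processes. \textit{Bernoulli} \textbf{14}, 91--124.

\item Szeg\H{o}, G. [1975]. \textit{Orthogonal Polynomials}, 4th ed. American Mathematical Society.
\end{description}

\end{document}
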